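\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{a4}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}
\begin{document}
\baselineskip16pt

\title{\bf On Two Sharp Inequalities for the Gaussian Mass of a Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta(L)=\sum_{x\in L}e^{-\pi|x|^2}$ be the Gaussian mass of a lattice $L$ in $\R^n$, and let $k$ be the least dimension of a non-zero subspace invariant under the isometries of $L$. We prove that for every lattice $\Lambda$ the quantity $\theta(L\otimes\Lambda)^{1/k}-1$ is at least the sum of the same quantities taken over all the lines of $\Lambda$. When $k=n$, we also show that F. Bernstein's integral equation for Jacobi's theta function holds as an inequality for the $n$-th root of the theta series of $L$. Both inequalities become identities for $\Z^n$. The second implies the sharp reverse Minkowski inequality of Regev and Stephens-Davidowitz for sublattices of irreducible lattices of determinant at least $1$. The case of a general stable lattice is not settled.
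\end{abstract}

\section{Introduction}
Let $L$ be a lattice in $\R^n$ of determinant $d(L)=1$. A conjecture ascribed to Minkowski says that every translate of $L$ has a point with $|x_1\cdots x_n|\leq 2^{-n}$. By the work of McMullen [9], it would follow from a conjecture of Woods on the covering radius. Kathuria and Raka proved Woods' conjecture for $n=9$ [4] and $n=10$ [5], but Regev, Shapira and Weiss [10] showed that it fails for $n\geq30$.

Shapira and Weiss [14] proposed working with \emph{stable} lattices instead. These are the lattices of determinant $1$ all of whose sublattices, of any rank, have determinant at least $1$. Regev and Stephens-Davidowitz [12] estimated the covering radius of a stable lattice by means of its theta series
$$\theta_L(t)=\sum_{x\in L}e^{-\pi t|x|^2},\qquad t>0.$$
We write $\vartheta(t)=\theta_\Z(t)$ and $\theta(L)=\theta_L(1)$. Their work suggests the following sharp statement.\vspace{2mm}\\
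\textbf{Conjecture I.} \emph{If $L$ is a stable lattice in $\R^n$, then $\theta_L(t)\leq\vartheta(t)^n$ for all $t>0$.}\vspace{2mm}

In [12] this is proved for very small and very large $t$, with thresholds depending on $n$. Letwin, Reis and Rothvoss [8] have given a further approach to reverse Minkowski theorems, through log-concave measures. Kominers [6] proved Conjecture I for integral unimodular lattices with $n\leq32$. Shi, Dai and Sol\'e [15] proved it for extremal unimodular lattices, and also studied Siegel theta series, that is, the masses $\theta(L\otimes\Lambda)$. Kominers [7] showed that a single auxiliary function in Poisson's formula cannot give the sharp bound for $n\geq8$.

It is therefore natural to look for non-linear relations among theta series which are exact for $\Z^n$ in every dimension. \textbf{Here we shall prove two such relations.}

Let ${\rm Aut}(L)$ be the group of isometries of $L$, and let $k(L)$ be the least dimension of a non-zero subspace of $\R^n$ invariant under it. We call $L$ \emph{irreducible} if $k(L)=n$. Examples are $\Z^n$, the lattices $A_n,D_n,E_n$ and their duals, the Leech lattice and the Barnes--Wall lattices. A \emph{line} of a lattice $\Lambda$ is a primitive sublattice of rank $1$.\vspace{2mm}\\
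\textbf{Theorem 1.} \emph{Let $L$ and $\Lambda$ be any two lattices and let $k=k(L)$. Then
\begin{equation}\label{super}
\theta(L\otimes\Lambda)^{1/k}-1\ \geq\ \sum_{\ell}\Big(\theta(L\otimes\ell)^{1/k}-1\Big),
\end{equation}
where $\ell$ runs over all the lines of $\Lambda$. For $L=\Z^n$ equality holds for every $\Lambda$.}\vspace{2mm}

With exponent $1$ in place of $1/k$, this says only that the sublattices $L\otimes\ell$ meet pairwise in the origin. The inequality gets stronger as the exponent decreases. The exponent $1/k$ is best possible, as one sees from $L=\Z^k$ and the strict subadditivity of $(1+x)^\gamma-1$ for $0<\gamma<1$. Taking $\Lambda=\sqrt s\,\Z\oplus\sqrt t\,\Z$, we get a relation for the ordinary theta series.\vspace{2mm}\\
\textbf{Corollary 1.} \emph{Let $L$ be any lattice and let $u=\theta_L^{1/k(L)}$. Then for $s,t>0$,
$$\big(u(s)-1\big)\big(u(t)-1\big)\ \geq\ 2\sum_{\substack{i,j\geq1\\ \gcd(i,j)=1}}\big(u(i^2s+j^2t)-1\big).$$}

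For the second relation, write $(f*g)(t)=\int_0^tf(b)g(t-b)\,db$. An integral equation of F. Bernstein [1] is, in differentiated form,
\begin{equation}\label{bern}
(\vartheta*\vartheta)'(t)=2t\vartheta'(t)+\vartheta(t).
\end{equation}
\textbf{Theorem 2.} \emph{Let $L$ be an irreducible lattice in $\R^n$, of any determinant, and let $u=\theta_L^{1/n}$. Then for all $t>0$,
\begin{equation}\label{B}
(u*u)'(t)\ \leq\ 2tu'(t)+u(t).
\end{equation}}
\indent The inequality \eqref{B} obeys a maximum principle, which gives\vspace{2mm}\\
\textbf{Corollary 2.} \emph{Let $L$ be irreducible with $d(L)\geq1$, and let $M$ be a sublattice of $L$ of rank $r$. Then $\theta_M(t)\leq\vartheta(t)^r$ for all $t>0$. If $\theta_L(t)=\vartheta(t)^n$ for a single $t$, then $L$ is isometric to $\Z^n$.}\vspace{2mm}

These results fall short of Conjecture I for general stable lattices, and they give no new case of Minkowski's conjecture. Remark 1 identifies the term which stands in the way.

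\section{Preliminary Lemmas}
Lemma 1 is Poisson's formula. Lemma 2 is due to Regev and Stephens-Davidowitz [11]. Lemma 3 is a form of their inequality for fourth moments, and its proof is their rotation argument from [11]. Lemma 4 is the classical fundamental solution of the wave equation in two space variables (see Riesz [13]).\vspace{2mm}\\
\textbf{Lemma 1.} \emph{If $L^*$ is the dual of $L$, then $\theta_L(t)=d(L)^{-1}t^{-n/2}\theta_{L^*}(1/t)$. In particular, as $t\to0$ the function $u=\theta_L^{1/n}$ satisfies $u(t)\sim d(L)^{-1/n}t^{-1/2}$ and $u'(t)=O(t^{-3/2})$.}\vspace{2mm}\\
\textbf{Lemma 2.} \emph{For sublattices $M,N$ of a lattice, $\theta_M(t)\theta_N(t)\leq\theta_{M\cap N}(t)\theta_{M+N}(t)$.}\vspace{2mm}

A \emph{discrete Gaussian} on a lattice $\Gamma$ is a random point $X\in\Gamma$ for which the probability of $x$ is proportional to $e^{-q(x)}$, where $q$ is a positive definite quadratic form. Put $C_{ij}=\E X_iX_j$. The fourth cumulants of $X$ are
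$$\kappa_{ijpq}=\E X_iX_jX_pX_q-C_{ij}C_{pq}-C_{ip}C_{jq}-C_{iq}C_{jp}.$$
They are symmetric in all four indices.\vspace{2mm}\\
\textbf{Lemma 3.} \emph{For a discrete Gaussian there is a random real symmetric matrix $W$ such that $\kappa_{ijpq}=\E W_{ij}W_{pq}$.}\vspace{2mm}\\
\textbf{Proof.} Let $X'$ be an independent copy of $X$, and put $S=X+X'$, $D=X-X'$. The pair $(S,D)$ ranges over all pairs of points of $\Gamma$ congruent modulo $2\Gamma$, with weight proportional to $e^{-q(S)/2}e^{-q(D)/2}$. So, given their common class modulo $2\Gamma$, the points $S$ and $D$ are independent and have the same law. Let $N$ be the conditional expectation of $SS^T$ given this class. Then $\E N=2C$, and expanding the product gives
$$\E N_{ij}N_{pq}=\E S_iS_jD_pD_q=2\kappa_{ijpq}+4C_{ij}C_{pq}.$$
Take $W=(N-2C)/\sqrt2$.\vspace{2mm}

We identify $(a,b,c)$ with the matrix $B=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$, and denote by $\Omega$ the cone on which $B$ is positive semidefinite. Subscripts denote partial derivatives, and
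$$\Box g=g_{ac}-\tfrac14g_{bb}.$$
For $m\in\R^2$ put $B[m]=am_1^2+2bm_1m_2+cm_2^2$. Every smooth function of $B[m]$ alone is annihilated by $\Box$.\vspace{2mm}\\
\textbf{Lemma 4.} \emph{Let $g$ be smooth near $\Omega$. Suppose that on $\Omega$ the function $g$ and its derivatives of order at most $2$ decrease faster than any power of $\tr B$. Then
$$\int_\Omega\Box g\ \frac{da\,db\,dc}{\sqrt{ac-b^2}}=\pi g(0).$$}
\textbf{Proof.} Put $G(a,\beta,s)=g(a,a\beta,s+a\beta^2)$ for $a,s>0$ and $\beta\in\R$. The measure becomes $a^{1/2}s^{-1/2}\,da\,d\beta\,ds$, and the chain rule gives
$$a^{1/2}\,\Box g=\big(a^{1/2}G_s\big)_a-\tfrac14a^{-3/2}G_{\beta\beta}.$$
Integrate over $a>\varepsilon$. The last term contributes nothing. With $y=\sqrt\varepsilon\,\beta$, the first term contributes
$$-\int_0^\infty\!\!\int_\R g_c(\varepsilon,\sqrt\varepsilon\,y,s+y^2)\,s^{-1/2}\,dy\,ds.$$
As $\varepsilon\to0$ this tends to $-\int_{\R^2}g_c(0,0,y^2+z^2)\,dy\,dz=\pi g(0)$.

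\section{Plan of the Proof}
If $\Lambda$ has rank $N$ and Gram matrix $A$, then
\begin{equation}\label{siegel}
\theta(L\otimes\Lambda)=\sum_{x_1,\ldots,x_N\in L}\exp\Big(-\pi\sum_{p,q}A_{pq}\,x_p\cdot x_q\Big).
\end{equation}
In Section 4 we vary a $2\times2$ principal block of $A$ and show that the $k$-th root of \eqref{siegel} is a subsolution of the wave equation. For $L=\Z^n$ this root is $\sum_{m\in\Z^N}e^{-\pi m^TAm}$, which is an exact solution. This is why no loss occurs later.

The two theorems come from integrating this local inequality in two ways. In Section 5 we subtract one plane wave for each rational direction and apply Lemma 4, which gives Theorem 1. In Section 6 we integrate over a plane section of the domain of reduced binary forms, which gives Theorem 2. Corollary 2 is deduced in Section 7.

\section{The Local Inequality}
\textbf{Proposition 1.} \emph{Let $k=k(L)$ and $N\geq2$. Regard \eqref{siegel} as a function $\Theta$ of $a=A_{11}$, $b=A_{12}=A_{21}$ and $c=A_{22}$, the other entries being fixed. Then $\Box\,\Theta^{1/k}\geq0$ wherever $A$ is positive definite.}\vspace{2mm}\\
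\textbf{Proof.} The terms of \eqref{siegel} define a discrete Gaussian on $L^N$. Let $\xi=x_1$ and $\eta=x_2$. Differentiation gives $\Box\,\Theta^{1/k}=(\pi^2/k)\,\Theta^{1/k}\,\mathcal E$, where
$$\mathcal E=\Cov(|\xi|^2,|\eta|^2)-\Var(\xi\cdot\eta)+\frac1k\Big(\E|\xi|^2\,\E|\eta|^2-(\E\,\xi\cdot\eta)^2\Big).$$
If $G$ is the Gram matrix of $\xi,\eta$, then $\mathcal E=\E\det(G-\E G)+\frac1k\det\E G$. Hence $\mathcal E$ does not change when $\eta$ is replaced by $\eta-\lambda\xi$ with $\lambda$ real. After such a replacement we still have a discrete Gaussian, on a linear image of $L^N$. So we may assume that $\E\,\xi\cdot\eta=0$.

Put $P=\E\,\xi\xi^T$, $Q=\E\,\eta\eta^T$ and $R=\E\,\xi\eta^T$, and write $|R|^2=\tr RR^T$. By the definition of the cumulants,
\begin{align*}
\Cov(|\xi|^2,|\eta|^2)&=\sum_{i,j}\kappa(\xi_i,\xi_i,\eta_j,\eta_j)+2|R|^2,\\
\Var(\xi\cdot\eta)&=\sum_{i,j}\kappa(\xi_i,\eta_i,\xi_j,\eta_j)+\tr PQ+\tr R^2.
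\end{align*}
Thus, if $K$ is the first sum of cumulants minus the second,
\begin{equation}\label{three}
\mathcal E=K+\big(2|R|^2-\tr R^2\big)+\Big(\frac1k\tr P\,\tr Q-\tr PQ\Big).
\end{equation}
The middle term is non-negative, since $\tr R^2\leq|R|^2$.\vspace{2mm}\\
\textbf{Claim (i)} $K\geq0$.

Let $V$ be the block of the matrix $W$ of Lemma 3 whose rows belong to $\xi$ and whose columns belong to $\eta$. The symmetry of $\kappa$ gives
\begin{align*}
\kappa(\xi_i,\xi_i,\eta_j,\eta_j)&=\kappa(\xi_i,\eta_j,\xi_i,\eta_j)=\E V_{ij}^2,\\
\kappa(\xi_i,\eta_i,\xi_j,\eta_j)&=\kappa(\xi_i,\eta_j,\xi_j,\eta_i)=\E V_{ij}V_{ji}.
\end{align*}
Hence $K=\frac12\E|V-V^T|^2\geq0$.\vspace{2mm}\\
\textbf{Claim (ii)} $\tr PQ\leq\frac1k\tr P\,\tr Q$.

The law of $\xi$ is invariant under ${\rm Aut}(L)$, so $P$ commutes with this group. The eigenspace of its largest eigenvalue $p$ is therefore invariant and has dimension at least $k$. As $P$ and $Q$ are positive semidefinite, we get $kp\leq\tr P$ and $\tr PQ\leq p\tr Q$.\vspace{2mm}

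All three terms of \eqref{three} are thus non-negative, and the proposition follows.\vspace{2mm}\\
\textbf{Remark 1.} The automorphisms enter Proposition 1 only through Claim (ii). If one uses the exponent $1/n$ for an arbitrary lattice, the last term of \eqref{three} becomes $-\tr P^0Q^0$, where $P^0,Q^0$ are the traceless parts of $P,Q$. This can be negative for a stable lattice. We have not been able to bound its contribution to the integral in Section 6.

\section{Proof of Theorem 1}
For a sublattice $M$ of $\Lambda$ write $U(M)=\theta(L\otimes M)^{1/k}$, so that $U(0)=1$. We shall prove more generally that for every primitive sublattice $M\neq\Lambda$,
\begin{equation}\label{rel}
U(\Lambda)-U(M)\ \geq\ \sum_{M'}\big(U(M')-U(M)\big),
\end{equation}
where $M'$ runs over the primitive sublattices of $\Lambda$ containing $M$ with $\rank M'=\rank M+1$. All terms of the sum are non-negative. The case $M=0$ is \eqref{super}.\vspace{2mm}\\
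\textbf{Proposition 2.} \emph{The inequality \eqref{rel} holds when $\Lambda/M$ has rank $2$.}\vspace{2mm}\\
\textbf{Proof.} Choose a basis of $\Lambda$ whose last $N-2$ vectors span $M$. Let $w(\xi,\eta)$ be the sum of those terms of \eqref{siegel} which have $x_1=\xi$ and $x_2=\eta$, and let $G$ be the Gram matrix of $\xi,\eta$. Since $A$ is positive definite, $w(\xi,\eta)\leq Ce^{-\delta\tr G}$ for some $C$ and some $0<\delta\leq\pi$. For $B\in\Omega$ put
$$\Theta(B)=\sum_{\xi,\eta\in L}w(\xi,\eta)e^{-\pi\tr BG},\qquad
\Theta_m(B)=\sum_{x\in L}w(m_1x,m_2x)e^{-\pi B[m]|x|^2},$$
and $\Theta_0=w(0,0)\geq1$. Here $m$ runs over the primitive vectors of $\Z^2$, taken up to sign. These correspond bijectively to the sublattices $M'$. Define
$$g(B)=\Theta(B)^{1/k}-\Theta_0^{1/k}-\sum_m\Big(\Theta_m(B)^{1/k}-\Theta_0^{1/k}\Big).$$
Each linearly dependent pair $(\xi,\eta)\neq(0,0)$ occurs in exactly one $\Theta_m$. So the series converges near $\Omega$, together with its derivatives. We have to show that $g(0)\geq0$.\vspace{2mm}\\
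\textbf{Claim (i)} $\Box g\geq0$ on $\Omega$.

The function $\Theta(B)$ is \eqref{siegel} with $B$ added to the leading block of $A$, so Proposition 1 applies to it. Each $\Theta_m$ depends on $B[m]$ alone, so $\Box\,\Theta_m^{1/k}=0$.\vspace{2mm}\\
\textbf{Claim (ii)} Let $T=\tr B$. On $\Omega$, the function $g$ and its derivatives of order at most $2$ are $O(e^{-\gamma\sqrt T})$ for some $\gamma>0$.

Put $H=I+B$, so that $\det H\geq T$. The term of $\Theta$ belonging to $(\xi,\eta)$, and its derivatives of order at most $2$, are
\begin{equation}\label{term}
O\big((1+\tr G)^2e^{-\delta\tr HG}\big).
\end{equation}
If $\xi,\eta$ are independent, then $\det G$ is bounded below by a positive constant depending on $L$. Therefore
$$\tr HG\geq2\sqrt{\det H\,\det G}\geq\gamma_1\sqrt T$$
with $\gamma_1>0$. Next let $m_0$ minimize $H[m]$. For $m\neq m_0$ we have $H[m]^2\geq H[m]H[m_0]\geq\det H$. So the non-zero pairs occurring in $\Theta_m$ satisfy $\tr HG=H[m]|x|^2\geq\gamma_2\sqrt T$ with $\gamma_2>0$.

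We also have $\tr HG\geq\tr G$. Summing \eqref{term}, we find that $\Theta-\Theta_{m_0}$ and $\sum_{m\neq m_0}(\Theta_m-\Theta_0)$ are $O(e^{-\gamma\sqrt T})$. The same bound holds for their derivatives, with absolute values taken term by term and with $m_0$ held fixed. Now
$$g=\big(\Theta^{1/k}-\Theta_{m_0}^{1/k}\big)-\sum_{m\neq m_0}\big(\Theta_m^{1/k}-\Theta_0^{1/k}\big).$$
The functions $\Theta,\Theta_m$ take values in $[1,\Theta(0)]$, and their derivatives are uniformly bounded on $\Omega$. The claim follows by the chain rule.\vspace{2mm}

By Lemma 4 and the two claims, $g(0)\geq0$.\vspace{2mm}\\
\textbf{Proposition 3.} \emph{The inequality \eqref{rel} holds in general.}\vspace{2mm}\\
\textbf{Proof.} We use induction on $r=\rank\Lambda/M$. The case $r=1$ is an identity, and the case $r=2$ is Proposition 2. Let $r\geq3$, and fix one of the sublattices $M'$, say $M_1$. The induction hypothesis gives
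$$U(\Lambda)-U(M_1)\geq\sum_{M_2}\big(U(M_2)-U(M_1)\big),$$
where $M_2$ runs over the primitive sublattices containing $M_1$ with $\rank M_2=\rank M+2$. Proposition 2, applied to $M\subset M_2$, gives
$$U(M_2)-U(M_1)\geq\sum_{M'\subset M_2,\ M'\neq M_1}\big(U(M')-U(M)\big).$$
Each $M'\neq M_1$ lies in exactly one $M_2$. Combining these inequalities and adding $U(M_1)-U(M)$ to both sides, we get \eqref{rel}.\vspace{2mm}

For $L=\Z^n$ we have $k=n$ and $U(M)=\theta(M)$. Both sides of \eqref{super} then equal $\theta(\Lambda)-1$. This completes the proof of Theorem 1.

\section{Proof of Theorem 2}
From now on $L$ is irreducible, $u=\theta_L^{1/n}$ and
$$U(a,b,c)=\Big(\sum_{x,y\in L}e^{-\pi(a|x|^2-2b\,x\cdot y+c|y|^2)}\Big)^{1/n}.$$
This function is even in $b$, and $\Box U\geq0$ by Proposition 1.\vspace{2mm}\\
\textbf{Proposition 4.} \emph{The following relations hold.\\
{\rm(i)} If $b=a/2$, then $U_b=-U_c$.\\
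{\rm(ii)} If $0<b=c<a$, then $U_b=-2U_a$ and $U=u(a-b)u(b)$.\\
{\rm(iii)} As $c\to\infty$, $U\to u(a)$ and $U_a\to u'(a)$, while $U_{ac}$ and $U_{bb}$ tend to $0$ exponentially, locally uniformly in $a,b$.}\vspace{2mm}\\
\textbf{Proof.} The substitutions $x\mapsto y-x$ and $y\mapsto2x-y$ show that
$$U(a,b,c)=U(a,\ a-b,\ a-2b+c)=U(a-4b+4c,\ 2c-b,\ c).$$
Differentiate with respect to $b$, at $b=a/2$ and at $b=c$ respectively. This gives the two formulae for $U_b$. When $b=c$ the quadratic form is $(a-b)|x|^2+b|x-y|^2$, which gives the value of $U$. For (iii), note that the terms with $y\neq0$ decrease exponentially in $c$, and that the remaining terms do not involve $b$ or $c$.\vspace{2mm}\\
\textbf{Proposition 5.} \emph{Fix $t>0$. For $0<\varepsilon<t/8$ let $D_\varepsilon$ be the region $0\leq b\leq t/2$, $c\geq\max(b,\varepsilon)$. Then
$$4\lim_{\varepsilon\to0}\int_{D_\varepsilon}\Box U(t,b,c)\,db\,dc=2tu'(t)+u(t)-(u*u)'(t).$$}
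\textbf{Proof.} Put
$$I_\varepsilon=\int_\varepsilon^{t/2}U_a(t,b,b)\,db=\int_\varepsilon^{t/2}u(b)u'(t-b)\,db.$$
Integrating first with respect to $c$, we get
\begin{equation}\label{first}
\int_{D_\varepsilon}U_{ac}=\frac t2u'(t)-I_\varepsilon-\int_0^\varepsilon U_a(t,b,\varepsilon)\,db.
\end{equation}
Integrating first with respect to $b$, and using $U_b(t,0,c)=0$ together with Proposition 4, we get
\begin{align}
\int_{D_\varepsilon}U_{bb}&=\int_\varepsilon^{t/2}U_b(t,c,c)\,dc+\int_{t/2}^\infty U_b(t,t/2,c)\,dc\nonumber\\
&=-2I_\varepsilon-u(t)+u(t/2)^2.\label{second}
\end{align}
\textbf{Claim.} The last integral in \eqref{first} tends to $0$ with $\varepsilon$.

As a function of $a$, $U$ is positive, decreasing and log-convex, hence convex. So
$$|U_a(t,b,\varepsilon)|\leq\frac2t\,U(t/2,b,\varepsilon).$$
For $0\leq b\leq\varepsilon<t/8$ we have $2b|x\cdot y|\leq\frac t4|x|^2+\frac\varepsilon2|y|^2$. Therefore $U(t/2,b,\varepsilon)\leq u(t/4)u(\varepsilon/2)$, which is $O(\varepsilon^{-1/2})$ by Lemma 1. The integral is thus $O(\varepsilon^{1/2})$.\vspace{2mm}

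By \eqref{first}, \eqref{second} and the claim, the left side in the proposition equals
$$2tu'(t)+u(t)-u(t/2)^2-2I_0.$$
On the other hand $(u*u)(t)=2\int_0^{t/2}u(b)u(t-b)\,db$, and the derivative of this is $u(t/2)^2+2I_0$. This proves the proposition.\vspace{2mm}

Theorem 2 follows from Propositions 1 and 5. For $L=\Z$ we have $\Box U=0$, so we have also recovered \eqref{bern}.

\section{Proof of Corollary 2}
\textbf{Proposition 6.} \emph{If $L$ is irreducible and $d(L)\geq1$, then $u\leq\vartheta$. If $u(t)=\vartheta(t)$ for some $t$, then $L$ is isometric to $\Z^n$.}\vspace{2mm}\\
\textbf{Proof.} The ratio $u/\vartheta$ tends to $d(L)^{-1/n}\leq1$ at $0$, and to $1$ at $\infty$. Suppose that it is at least $1$ somewhere. Then it attains its supremum $\rho\geq1$ at some point $t$. Put
$$v=\rho\vartheta,\qquad f=v+u,\qquad h=v-u.$$
Then $h\geq0$, $h(t)=h'(t)=0$ and $f'<0$. Also $v*v-u*u=f*h$, and
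$$(f*h)(\tau)=\int_0^{\tau/2}f(b)h(\tau-b)\,db+\int_0^{\tau/2}h(b)f(\tau-b)\,db.$$
Differentiating at $\tau=t$, we get
$$(f*h)'(t)=f(t/2)h(t/2)+\int_0^{t/2}f(b)h'(t-b)\,db+\int_0^{t/2}h(b)f'(t-b)\,db.$$
Integrate the first integral by parts. There is no boundary term at $b=0$, by Lemma 1 and the estimate $h(t-b)=O(b^2)$. Hence
\begin{equation}\label{max}
(v*v)'(t)-(u*u)'(t)=\int_0^tf'(b)h(t-b)\,db\ \leq\ 0.
\end{equation}
Let $\sigma=2t\vartheta'(t)+\vartheta(t)$. By Lemma 1, $\sigma=2\sqrt t\,\frac d{dt}\vartheta(1/t)>0$. From \eqref{bern}, \eqref{max} and Theorem 2,
$$\rho^2\sigma=(v*v)'(t)\leq(u*u)'(t)\leq2tu'(t)+u(t)=\rho\sigma.$$
So $\rho=1$, which proves that $u\leq\vartheta$.

Moreover equality then holds in \eqref{max}. Thus $h=0$ on $(0,t)$, and $\theta_L=\vartheta^n$ identically. All squared lengths in $L$ are therefore integers, and $L$ has exactly $2n$ unit vectors. These span an invariant subspace, so they are $\pm e_1,\ldots,\pm e_n$ with the $e_i$ independent. For $i\neq j$ the number $2e_i\cdot e_j$ is an integer of absolute value less than $2$. If it were $\pm1$, then $e_i\mp e_j$ would be a further unit vector. So the $e_i$ are orthonormal. The lattice which they generate has the same theta series as $L$, and hence equals $L$.\vspace{2mm}

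The last step adapts the usual proof that an irreducible lattice is semistable (see Bost [2], and Grayson [3] for the underlying filtration).\vspace{2mm}\\
\textbf{Proposition 7.} \emph{If $L$ is irreducible and $M\subset L$ has rank $r$, then $\theta_M(t)\leq\theta_L(t)^{r/n}$.}\vspace{2mm}\\
\textbf{Proof.} Let $\mu>0$ be the supremum of $\log\theta_M(t)/\rank M$ over the non-zero sublattices $M$ of $L$. Take a maximizing sequence of sublattices, all of one rank. Along a subsequence their indicator functions converge pointwise to that of a sublattice $M_0$, whose rank is not larger. The theta series converge by dominated convergence. So $M_0\neq0$ and $M_0$ attains the supremum.

The function $F(M)=\log\theta_M(t)-\mu\rank M$ is never positive, and Lemma 2 gives
$$F(M)+F(N)\leq F(M\cap N)+F(M+N).$$
Hence the sublattices with $F=0$ are closed under addition. The sum of the images of $M_0$ under ${\rm Aut}(L)$ is one of them, and it has rank $n$ since $L$ is irreducible. Therefore $\log\theta_L(t)\geq\mu n$, which proves the proposition.\vspace{2mm}

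Corollary 2 follows from Propositions 6 and 7.\vspace{4mm}\\
\textbf{\large References}
\begin{enumerate}
\item F. Bernstein, {\it Die Integralgleichung der elliptischen Thetanullfunktion}, Sitzungsber. Preuss. Akad. Wiss. (1920), 735--747.
\item J.-B. Bost, {\it P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres}, S\'eminaire Bourbaki, Ast\'erisque 237 (1996), 115--161.
\item D. R. Grayson, {\it Reduction theory using semistability}, Comment. Math. Helv. 59 (1984), 600--634.
\item L. Kathuria and M. Raka, {\it On conjectures of Minkowski and Woods for $n=9$}, arXiv:1410.5743.
\item L. Kathuria and M. Raka, {\it On conjectures of Minkowski and Woods for $n=10$}, arXiv:2009.09992.
\item S. D. Kominers, {\it A sharp reverse Minkowski inequality for the Gaussian mass of integral unimodular lattices through rank $32$}, arXiv:2606.01347.
\item S. D. Kominers, {\it Saturation and no-go theorems for scalar Poisson certificates of Gaussian mass maximality}, arXiv:2605.26803.
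\item B. Letwin, V. Reis and T. Rothvoss, {\it Strongly log-concave measures and lattices}, arXiv:2610.29238.
\item C. T. McMullen, {\it Minkowski's conjecture, well-rounded lattices and topological dimension}, J. Amer. Math. Soc. 18 (2005), 711--734.
\item O. Regev, U. Shapira and B. Weiss, {\it Counterexamples to a conjecture of Woods}, Duke Math. J. 166 (2017), 2443--2446.
\item O. Regev and N. Stephens-Davidowitz, {\it An inequality for Gaussians on lattices}, SIAM J. Discrete Math. 31 (2017), 749--757.
\item O. Regev and N. Stephens-Davidowitz, {\it A reverse Minkowski theorem}, Ann. of Math. (2) 199 (2024), 1--49.
\item M. Riesz, {\it L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy}, Acta Math. 81 (1949), 1--223.
\item U. Shapira and B. Weiss, {\it Stable lattices and the diagonal group}, J. Eur. Math. Soc. 18 (2016), 1753--1767.
\item M. Shi, X. Dai and P. Sol\'e, {\it Gaussian mass inequalities for lattices}, arXiv:2611.19749.
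\end{enumerate}

\end{document}
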